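# Supremum-Norm Failure and Repair for Bayesian Neural Networks and Oblique Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian CART adapts in the supremum norm, and its credible bands rest on this fact. We show that the property does not carry over to Bayesian neural networks or to forests with oblique splits. For ReLU networks of any fixed depth with a prior on the width, and for oblique forests with a prior on the number of trees, there are Hölder functions at which the posterior concentrates in $L^2$ while its supremum norm diverges polynomially. For every smoothness level, network posteriors miss the minimax uniform rate by a power of $n$ once the dimension is large relative to the depth. The posterior places tall peaks where correctly learned ridges cross, because removing them would require a larger model. We then give an explicit modification, applicable to general priors, that attains the exact adaptive minimax uniform rate, supports adaptive confidence bands, and retains the original $L^2$ guarantees up to a logarithm.

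## 1. Introduction

Bayesian neural networks and forests are often chosen because they report uncertainty along with a prediction. Their theory mostly concerns average losses, for which near-minimax rates are known [16, 17, 12]. A credible band, however, is a statement about all points at once, and it calls for control of the supremum norm.

Castillo and Ročková [6] obtained such control for Bayesian CART and built adaptive confidence bands from it. They pointed out that nothing comparable was available for forests or deep learning. Adaptive supremum-norm results are also known for spike-and-slab wavelet priors [10]. It is natural to hope that more flexible priors inherit this behavior.

We show that they need not. Consider fully connected ReLU networks with $L$ hidden layers and a prior that penalizes the width. Over $\alpha$-Hölder balls in dimension $d\ge2$, the posterior is polynomially suboptimal in the supremum norm whenever $d>2\alpha(L-2)$. When $\alpha<1/L$ it is *inconsistent*, and this happens at a generic function of the class. Similar results hold for sparse networks of odd depth and for oblique forests of unrestricted depth. For networks, the posterior mean fails as well.

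The mechanism is the following. Take many thin ridges through a common point. Their sum has a peak there, and our true function is this sum with the peak cut off. The data reveal the ridges but say little about the peak. The posterior prefers the most economical explanation, which is the plain sum. The difficulty is to prove that *no* model of comparable size can fit the ridges and omit the peak. We do so with an inequality for sums of ridge functions and a count of linear regions.

Our second contribution is a remedy. We clip the fine wavelet coefficients of a prior draw, charge for resolution in proportion to the complexity of the draw, and let a few coefficients be re-estimated. This restores the exact adaptive uniform rate.

Earlier work on uniform accuracy of networks concerns point estimators. Imaizumi [11] obtains uniform rates by adversarial training on preprocessed responses, and [1] treats constrained least squares. Ding, Li, Liu and Xue [7] exhibit $L^2$-minimax least squares networks whose uniform rate is no faster than $n^{-1/(d+1)}$. That bound tends to zero, and for $\alpha\le1$ it is below the minimax rate. The hardness results of [3] concern classes of networks on which every method fails. In our examples, wavelet methods succeed and the failure is due to the prior. We know of no earlier supremum-norm inconsistency theorem for these posteriors.

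We work mainly in the white noise model
$$dX(x)=f_0(x)\,dx+n^{-1/2}dW(x),\qquad x\in[0,1]^d,\quad d\ge2. \tag{1}$$
Regression is treated in Section 3.3. Section 2 introduces the priors, Section 3 states the lower bounds, and Section 4 presents the remedy. A discussion follows in Section 5. Theorem 1 is proved in Section 6 and the other results in Section 7.

*Notation.* $\mathcal H(\alpha,M)$ is the usual Hölder ball, with minimax uniform rate $\varepsilon_n=(\log n/n)^{\alpha/(2\alpha+d)}$. We write $|E|$ for Lebesgue measure, $\operatorname{avg}_Ef=|E|^{-1}\int_Ef$, and $\mathcal N(\epsilon,\mathcal F)$ for $L^2$ covering numbers. A ridge function has the form $x\mapsto F(\langle u,x\rangle)$. Constants in $\lesssim$ and $\asymp$ do not depend on $n$.

## 2. Networks, Forests and Their Priors

### 2.1. Three families

A network with $L$ hidden layers alternates $L+1$ affine maps with the coordinatewise map $y\mapsto y_+$. An oblique tree splits recursively along arbitrary hyperplanes and is constant on its leaves, and a forest is a sum of such trees [14]. Let $\mathcal G_m$ be one of the following classes of functions of *size* at most $m$.

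- **Dense networks:** $L\ge2$ hidden layers, each of width at most $\sqrt m$.
- **Sparse networks:** an odd number $L$ of hidden layers and at most $m$ nonzero parameters. The case $L=1$ gives shallow networks.
- **Oblique forests:** at most $m$ leaves in total.

The depth $L$ is fixed. No bound is placed on the weights. We write $\mathcal G_m(B)$ for the members whose weights and biases, or leaf values, lie in $[-B,B]$. For forests, members of $\mathcal G_m(B)$ must also have trees of depth at most $2d$.

### 2.2. Priors

The prior $\Pi$ may depend on $n$. For constants $c_0>0$ and $b\ge2$, all large $n$ and all $1\le m\le n$, we consider:

- **(P1)** $\Pi(\mathcal G_m^c)\le c_0^{-1}e^{-c_0m}$.
- **(P2)** $\Pi(\|f-g\|_2\le n^{-1/2})\ge\exp(-m\log^bn)$ for every $g\in\mathcal G_m(B_n)$.
- **(P3)** $\int\|f\|_\infty^n\,d\Pi(f)\le n^{bn}$.

These are the usual conditions behind adaptive $L^2$ rates. Our main lower bound needs only the first two.

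**Example 1.** For dense networks, draw the common width $N$ with probability proportional to $e^{-N^2}$. For sparse networks, draw a geometric number $s$ of nonzero parameters and place them uniformly in a network of width $s$. Independent $N(0,1)$ weights satisfy all three conditions with $B_n=1$, and $N(0,n^{2L})$ weights do so with $B_n=n^L$. Cauchy weights give a prior free of $n$ that satisfies (P1) and (P2) with $B_n=n^L$.

**Example 2.** For forests, draw a geometric or Poisson number of Galton–Watson trees with split probabilities $a(1+l)^{-\beta}$ at depth $l$, where $0<a<1$ and $\beta>0$. Use uniform directions, uniform offsets and $N(0,1)$ leaf values. All three conditions hold with $B_n=1$.

In both examples, (P2) follows by moving each of $O(m)$ parameters by at most $n^{-C}$. The resulting posteriors are near-minimax in $L^2$.

**Proposition 1.** *Let $\alpha\le1$. Assume (P1)–(P3), either for forests with $B_n=1$ or for networks with $L\ge3$ and $B_n=n^L$. Then for some $C$,*
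$$\sup_{f_0\in\mathcal H(\alpha,M)}E_{f_0}\Pi\big[\|f-f_0\|_2>n^{-\alpha/(2\alpha+d)}\log^Cn\mid X\big]\to0 .$$

## 3. Inference with Networks and Forests

### 3.1. Lower bounds in the supremum norm

Define $\kappa$ by the following table.

| Family | $\kappa$ | $\kappa<\frac{\alpha}{2\alpha+d}$ when | $\kappa<0$ when |
|---|---|---|---|
| Dense, $L\ge2$ | $\frac{\alpha L-1}{L(2\alpha+d-2)+2}$ | $d>2\alpha(L-2)$ | $\alpha<1/L$ |
| Sparse, odd $L\ge3$ | $\frac{\alpha(L+1)-2}{(L+1)(2\alpha+d-2)+2}$ | $d>\alpha(L-2)$ | $\alpha<2/(L+1)$ |
| Shallow | $\frac{\alpha-1}{2\alpha+1}$ | $d>\alpha(d-3)$ | $\alpha<1$ |
| Oblique forests | $\frac{5\alpha-1}{10\alpha+4d-3}$ | $\alpha<d/(d+1)$ | $\alpha<1/5$ |

**Theorem 1.** *Let $\alpha,M>0$ and assume (P1) and (P2). Take $B_n=n^L$ for networks with $\alpha<1$, and $B_n=1$ in all other cases. Put $\zeta_n=n^{-\kappa}(\log n)^{-C}$ with $C$ large enough. There exist $f_n\in\mathcal H(\alpha,M)$ with $\|f_n\|_\infty=o(\zeta_n)$ such that the following hold.*

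*(a) $E_{f_n}\Pi[\|f-f_n\|_\infty\le\zeta_n\mid X]\to0$.*

*(b) Under (P3), $E_{f_n}\Pi[\|f-f_n\|_2>n^{-\omega}\mid X]\to0$ for some $\omega>\alpha/(2\alpha+d)$.*

*(c) For networks under (P3), there are sets $E_n$ with*
$$E_{f_n}\Pi[\operatorname{avg}_{E_n}(f-f_n)\le\zeta_n\mid X]\to0,$$
*and the posterior mean $\bar f$ satisfies $P_{f_n}(\|\bar f-f_n\|_\infty\le\zeta_n)\to0$.*

For instance, a dense network with three hidden layers and standard Gaussian weights is polynomially suboptimal over Lipschitz functions in every dimension $d\ge3$.

The failure differs from that of flat trees in [6], which omit a feature of the truth. Here the error is much larger than the whole amplitude of $f_n$, so the posterior invents a feature. Part (b) shows that the $L^2$ fit gives no warning. By (c), quantile credible intervals for the average over $E_n$ have coverage tending to zero.

### 3.2. Generic inconsistency and credible bands

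When $\kappa<0$, the true function need not vary with $n$. Let $\mathcal H_0^\alpha$ be the closure of the polynomials in the $\alpha$-Hölder norm.

**Theorem 2.** *Under the assumptions of Theorem 1, suppose $\kappa<0$. There is $c>0$ with the following properties.*

*(a) Let $f_*$ be a finite sum of continuous ridge functions with profiles of bounded variation. For every $M>0$ there are $C^\infty$ functions $f_n\in\mathcal H(\alpha,M)$ with $E_{f_*+f_n}\Pi[\|f\|_\infty>n^c\mid X]\to1$.*

*(b) For a residual set of $f_0\in\mathcal H_0^\alpha$,*
$$\limsup_{n\to\infty}E_{f_0}\Pi[\|f\|_\infty>n^c\mid X]=1 .$$

Let $\mathcal C_n$ be any set with posterior probability at least a fixed positive level. Theorem 1(a) implies
$$P_{f_n}\big(f_n\in\mathcal C_n,\ \operatorname{diam}_\infty\mathcal C_n\le\zeta_n\big)\to0 .$$
In the ranges of the table, no credible band is therefore both honest and of near-minimax width, whatever its center.

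The bands of [6] assume *self-similarity*. With $K_j$ the wavelet projection onto levels below $j$, this means
$$\|K_jf_0-f_0\|_\infty\ge\epsilon\,2^{-j\alpha}\qquad(j\ge j_0). \tag{2}$$
This assumption does not help when $\kappa<0$. For the Haar basis, $f_*(x)=x_1^\alpha$ satisfies (2), and so does $f_*+f_n$ for small $M$ and a smaller $\epsilon$. By Theorem 2(a), a credible band that covers these functions has diverging width.

### 3.3. Nonparametric regression and other extensions

**Extension 1.** Theorem 1(a) holds with $\zeta_n\wedge1$ in place of $\zeta_n$ in the model $Y_i=f_0(X_i)+\xi_i$, $i\le n$, with independent uniform $X_i$ and standard normal $\xi_i$. In either model, the bound $\zeta_n\wedge1$ also holds if prior draws are truncated at $\pm F$ for a fixed $F\ge2$.

**Extension 2.** In (1), let $\hat f$ be any maximizer of the log-likelihood minus $A\cdot\operatorname{size}(f)\log^2n$ over $\{f\in\mathcal G_n:\|f\|_\infty\le n\}$, with $A$ a large constant. Then $P_{f_n}(\|\hat f-f_n\|_\infty\le\zeta_n)\to0$.

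## 4. Clipped Priors

Now let $\Pi$ be *any* prior on $L^2$. Let $\mathcal F_1\subset\dots\subset\mathcal F_n$ be measurable sets with $\Pi(\mathcal F_n)>0$ and
$$\log\mathcal N(\epsilon,\mathcal F_m)\le m\log(n/\epsilon),\qquad 0<\epsilon\le1 .$$
Put $c(g)=\min\{m:g\in\mathcal F_m\}$. Sieves of this type are standard for BART and for networks of growing depth.

Take an orthonormal boundary-corrected wavelet basis $\{\psi_{l\nu}\}_{l\ge0}$ of regularity $\bar\alpha$; see [9, Chapter 4]. Level $l$ has $O(2^{ld})$ elements and $\|\sum_\nu|\psi_{l\nu}|\|_\infty\lesssim2^{ld/2}$. For $\alpha<\bar\alpha$, the coefficients of $f_0\in\mathcal H(\alpha,M)$ satisfy $|\beta^0_{l\nu}|\lesssim2^{-l(\alpha+d/2)}$.

Put $\lambda=\sqrt{\log n/n}$ and $l_n=\lfloor d^{-1}\log_2n\rfloor$. For $0\le j\le l_n$, let $T_j$ clip each coefficient of level $l>j$ to $[-\tau_{jl},\tau_{jl}]$, where
$$\tau_{jl}=\lambda\,2^{-(l-j)d/2}(l-j)^{-2}.$$
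Let $T_{l_n+1}$ be the identity. The *clipped prior* $\Pi^*$ is defined in three steps.

1. Draw $g\in\mathcal F_n$ and $j\in\{0,\dots,l_n+1\}$ with law proportional to $n^{-A(j+1)c(g)}\Pi(dg)$.
2. Draw a set $S$ of indices of level at most $l_n$ with probability proportional to $n^{-A|S|}$.
3. Obtain $f$ from $T_jg$ by replacing the coefficients in $S$ with independent $N(0,1)$ variables.

For the band, write $X_{l\nu}=\int\psi_{l\nu}\,dX$. Let $\hat l$ be the largest $l\le l_n$ with $\max_\nu|X_{l\nu}|>3\lambda$, or $0$ if there is none. For any $v_n\to\infty$, set
$$\hat f=\sum_{l\le\hat l,\,\nu}X_{l\nu}\psi_{l\nu},\qquad \mathcal C_n=\{f:\|f-\hat f\|_\infty\le v_n\lambda2^{\hat ld/2}\}.$$

**Theorem 3.** *Let $A$ be a large enough constant, depending only on the basis.*

*(a) For all $0<\alpha<\bar\alpha$ and $M>0$ there is $C$ such that*
$$\sup_{f_0\in\mathcal H(\alpha,M)}E_{f_0}\Pi^*[\|f-f_0\|_\infty>C\varepsilon_n\mid X]\to0 .$$

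*(b) Suppose $\|f_0\|_2\le M$ and, for some $m=m_n\le n$,*
$$\Pi(g\in\mathcal F_m:\|g-f_0\|_2^2\le m\log n/n)\ge n^{-m}.$$
*Then $E_{f_0}\Pi^*[\|f-f_0\|_2>C\sqrt{m/n}\,\log n\mid X]\to0$ for some $C$.*

*(c) Uniformly over $f_0\in\mathcal H(\alpha,M)$ satisfying (2), with $\alpha<\bar\alpha$, the band $\mathcal C_n$ has coverage tending to one, $\Pi^*$-credibility $1-o_P(1)$, and width $O_P(v_n\varepsilon_n)$.*

Part (b) says that a fast rate which $\Pi$ earns through prior mass, for example on additive or compositional functions, survives up to a factor $\sqrt{\log n}$. Step 2 is the spike-and-slab device of [10], and the band is of the classical type in [9, Chapter 8]. What is new is that Step 1 makes them compatible with an arbitrary underlying prior.

## 5. Discussion

Near-minimax $L^2$ contraction does not justify uniform inference for these flexible priors. The obstruction, Proposition 2 below, is deterministic, so better sampling cannot remove it.

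Our lower bounds have limits. They do not cover networks whose depth grows with $n$, sparse networks of even depth, axis-parallel BART, or forests with a fixed number of trees. We do not claim that $\kappa$ is sharp, and we do not know what happens outside the ranges in the table. Theorem 3 applies to all of these priors, but we have not studied how to sample from $\Pi^*$.

## 6. Proof of Theorem 1

We first show that a sum of few ridge functions cannot concentrate on a small disc. We then show that the posterior lives on small models close to the truth in $L^2$. Finally, we construct a truth for which all such models have peaks.

### 6.1. An inequality for ridge functions

The next lemma adapts Oskolkov's analysis of radial functions [15]. The shift argument is the one used for exponential sums in [4].

**Lemma 1.** *Let $\mathsf D'\subset\mathsf D$ be concentric discs in $\mathbb R^2$ with radii $w\le r/2$ and $r$. If $e$ is a sum of $N$ ridge functions in $L^2(\mathsf D)$, then*
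$$(\operatorname{avg}_{\mathsf D'}e)^2\le\frac{2N}{wr}\int_{\mathsf D}e^2 .$$

*Proof.* By scaling, take $\mathsf D$ to be the unit disc, with measure $dx/\pi$. Let $U_j$ be the Chebyshev polynomials of the second kind, and put $U_j^\theta(x)=U_j(x_1\cos\theta+x_2\sin\theta)$. For fixed $\theta$, these form an orthonormal basis of the ridge functions with direction $\theta$. The Logan–Shepp identity [13] states that
$$\langle U_j^\theta,U_{j'}^{\theta'}\rangle=\frac{\mathbb I\{j=j'\}}{j+1}\sum_{\mu=0}^je^{\mathrm i(j-2\mu)(\theta-\theta')}.$$
So $e$ is an orthogonal sum of the terms $e_j=\sum_{s=1}^Na_{sj}U_j^{\theta_s}$. For even $j$,
$$\|e_j\|^2=\frac1{j+1}\sum_{|\mu|\le j/2}|V_j(\mu)|^2,\qquad V_j(\mu)=\sum_{s=1}^Na_{sj}e^{2\mathrm i\mu\theta_s}.$$

The sequences $\mu\mapsto e^{2\mathrm i\mu\theta_s}$ span a shift-invariant space of dimension at most $N$. The orthogonal projection onto its restriction to $\{0,\dots,j/2\}$ has trace at most $N$. Hence some index $\mu_0$ in this range satisfies
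$$|V(\mu_0)|^2\le\frac{N}{j/2+1}\sum_{\mu=0}^{j/2}|V(\mu)|^2$$
for every $V$ in the space. Taking $V=V_j(\cdot-\mu_0)$ gives $|V_j(0)|^2\le2N\|e_j\|^2$.

Let $\chi=w^{-2}\mathbb I_{\mathsf D'}$. The numbers $\chi_j=\langle\chi,U_j^\theta\rangle$ do not depend on $\theta$ and vanish for odd $j$. Therefore
$$(\operatorname{avg}_{\mathsf D'}e)^2=\Big(\sum_{j\text{ even}}\chi_jV_j(0)\Big)^2\le2N\|e\|^2\sum_j\chi_j^2 .$$
The last sum is the squared norm of the conditional expectation of $\chi$ given $x_1$. That function vanishes for $|x_1|>w$ and is at most $w^{-1}(1-x_1^2)^{-1/2}$. Its squared norm is thus at most $2/w$. ∎

### 6.2. Posterior concentration on small models

The log-likelihood ratio against the truth is $\ell(f)=\sqrt n\,W(f-f_0)-n\|f-f_0\|_2^2/2$. If a probability measure $Q$ lives on $\{\|f-f_0\|_2\le\rho\}$, Jensen's inequality and a Gaussian tail bound give
$$P_{f_0}\Big(\int e^{\ell}\,dQ\ge e^{-n\rho^2}\Big)\ge1-e^{-n\rho^2/8}. \tag{3}$$

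**Lemma 2.** *Suppose $m\ge1$ and $\log\mathcal N(\epsilon,\mathcal F)\le m\log(n/\epsilon)$ for $\epsilon\le1$. With probability at least $1-n^{-m}$,*
$$\sqrt n\,W(\Delta)\le n\|\Delta\|_2^2/4+Cm\log n\qquad\text{for all }\Delta\in\mathcal F.$$

*Proof.* Let $\Delta_i$ approximate $\Delta$ in a net of mesh $2^{-i}n^{-1/2}$. By union bounds, with the stated probability and simultaneously for all $\Delta$ and $i$,
$$W(\Delta_0)\lesssim\|\Delta_0\|_2\sqrt{m\log n},\qquad W(\Delta_{i+1}-\Delta_i)\lesssim2^{-i}\sqrt{m(\log n+i)/n}.$$
Summing gives $\sqrt n\,W(\Delta)\lesssim(\sqrt n\|\Delta\|_2+1)\sqrt{m\log n}$, which implies the claim. ∎

We apply this to our classes through their pseudo-dimension, which is $O(m\log(em))$. For a fixed network architecture this is proved in [2]. Sparse networks involve at most $(Cm^2)^m$ architectures, which adds $O(m\log(em))$. Forests realize at most $(CP)^{(d+2)m}$ sign patterns on $P$ points, as one sees by counting shapes, hyperplane dichotomies and leaf values. By [19, Theorem 2.6.7], for $m\le n$,
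$$\log\mathcal N\big(\epsilon,\{f\in\mathcal G_m:\|f\|_\infty\le en^b\}\big)\lesssim m\log n\,\log(n/\epsilon). \tag{4}$$

**Lemma 3.** *Put $\Lambda=(\log n)^{b+2}$. Suppose that $n^c\le m\le n^{1-c}$, that $n\delta^2\asymp m$, and that $f_0$ is within $2\delta$ of $\mathcal G_{4m}(B_n)$ in $L^2$. Under (P1) and (P2), with probability tending to one, the set*
$$\mathcal G_{\Lambda m/4}^c\ \cup\ \{\|f\|_\infty\le en^b,\ \|f-f_0\|_2>\Lambda\delta/2\}$$
*has posterior mass at most $e^{-m}$. Under (P3), the posterior expectation of $\|f\|_\infty\mathbb I\{\|f\|_\infty>en^b\}$ is also at most $e^{-m}$, with probability tending to one.*

*Proof.* By (P2) and (3), $\int e^\ell d\Pi\ge\exp(-5m\log^bn)$ with probability tending to one. Since $E_{f_0}e^{\ell(f)}=1$, Markov's inequality and (P1) dispose of $\mathcal G_{\Lambda m/4}^c$.

On the rest of the set, Lemma 2 and (4) give
$$\ell(f)\le-n\Lambda^2\delta^2/16+C\Lambda m\log^2n\le-c'\Lambda^2m .$$
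Under (P3), the prior expectation of the last function in the statement is at most $en^be^{-n}$, and Markov's inequality applies again. ∎

### 6.3. Construction of the peaks

Our functions depend on the first $D$ coordinates, where $D\in\{2,d\}$ and $D=2$ for shallow networks. Define
$$(J,q)=(L,2)\ \text{(dense)},\qquad \big(\tfrac{L+1}2,1\big)\ \text{(sparse)},\qquad(5,3)\ \text{(forests)}.$$
Let $\gamma=J(2\alpha+D-2)+q$ for networks and $\gamma=10\alpha+4D-3$ for forests. We write $x\approx y$ if $x\asymp\Lambda^zy$ for some fixed real $z$.

**Proposition 2.** *Let $\Lambda$ be large and let $2\le k\le e^\Lambda$ be an integer. There exist $m,\delta,t$, a $C^\infty$ function $f_0\in\mathcal H(\alpha,M)$ and $g\in\mathcal G_m(B)$ with $\|g-f_0\|_2\le\delta$ and $\|g\|_\infty\lesssim k$, such that*
$$m\approx k^q,\qquad m/\delta^2\approx k^\gamma,\qquad t\approx k^{1-\alpha J},\qquad \|f_0\|_\infty\lesssim\Lambda^Ct/k,$$
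*and*
$$f\in\mathcal G_{\Lambda m},\quad\|f-g\|_2\le2\Lambda\delta\quad\Longrightarrow\quad\|f\|_\infty\ge t. \tag{5}$$
*For networks, the conclusion improves to $\operatorname{avg}_Ef\ge t$ for a set $E$ that does not depend on $f$. One can take $B\approx k^J$ for networks with $\alpha<1$, and $B=1$ otherwise.*

Below, $\varphi_h$ is a smooth probability kernel supported in the ball of radius $h$, obtained by scaling a fixed kernel. The constant $C_1$ is large and $c_1,c_2$ are small. We use two elementary facts. First, the Hölder norm of $G*\varphi_h$ is $O(\|G\|_\infty h^{-\alpha})$. Second, nonnegative numbers satisfy
$$\Big(\sum_iy_i-\max_iy_i\Big)^2\le\sum_{i\ne i'}y_iy_{i'} . \tag{6}$$

#### Proof for networks

The first $L-1$ layers will be spent on folding the plane, as in [18], so that no layer is left to cut off the peaks. Set
$$p=\lceil C_1\Lambda^{J+2}\rceil,\qquad \theta=\frac{c_1}{\Lambda^4p^2},\qquad N=kp^2,\qquad\rho=N^{-(J-1)},$$
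$$r=\frac\rho p,\qquad w=\frac{\theta r}k,\qquad h=\frac{\theta w}{p^2},\qquad a=\frac{c_2h^\alpha}{p^2w}.$$
Note that $w\approx h\approx k^{-J}$.

*The network.* Let
$$Z(x)=\big(\operatorname{dist}(x_1,2\rho\mathbb Z),\operatorname{dist}(x_2,2\rho\mathbb Z)\big),\qquad s(x)=\Big(w-\sum_{j=3}^D|x_j|\Big)_+ .$$
Let $c$ range over the centers of the $p^2$ squares of side $r$ that tile $[0,\rho]^2$. For $i\le k$, let $u_i$ be the unit vector with angle $\pi i/k$. Define
$$G_{ci}=\big(s-|\langle u_i,Z-c\rangle|\big)_+,\qquad g=a\sum_{c,i}G_{ci},\qquad g^\flat=a\sum_c\max_iG_{ci},\qquad f_0=g^\flat*\varphi_h .$$

On $[0,N^{1-i}]$ we have
$$\operatorname{dist}(z,2N^{-i}\mathbb Z)=z_++2\sum_{j=1}^{N-1}(-1)^j(z-jN^{-i})_+ .$$
Composing these maps for $i=1,\dots,J-1$ gives each coordinate of $Z$. A dense network uses one layer per map. A sparse network uses two, the second storing the two resulting coordinates. If $D>2$, one unit in the first layer computes $s$, which is then carried forward.

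The last hidden layer uses the identity $(s-|y|)_+=(y+s)_+-2y_++(y-s)_+$. Thus $g$ has size $m\asymp N^q$. Its hidden parameters are bounded by $2$ and its output weights by $2a$. By positive homogeneity, we may reduce the hidden parameters to $[-1,1]$ and multiply the output weights by $2^L$. Since $a\le c_2$ if $\alpha\ge1$, and $a\le c_2/w$ always, the claim about $B$ follows.

*The approximation error.* We have $\|g^\flat\|_\infty\le p^2aw=c_2h^\alpha$, so $f_0\in\mathcal H(\alpha,M)$. The function $g^\flat$ is $O(p^2a)$-Lipschitz and vanishes unless $\sum_{j=3}^D|x_j|\le w$. Hence $\|f_0-g^\flat\|_2^2\lesssim a^2\theta^2w^D$.

Two strips $\{|\langle u_i,z-c\rangle|<w\}$ with the same center meet in a set of area $4w^2/|\sin(\pi(i-i')/k)|$. This set lies within distance $kw<r/2$ of $c$. The contributions of different centers to $g-g^\flat$ therefore have disjoint supports. Since $Z$ is uniform on $[0,\rho]^2$, (6) gives
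$$\|g-g^\flat\|_2^2\lesssim a^2w^D\,(p/\rho)^2\,w^2k^2\log k=a^2w^D\theta^2\log k .$$
We may thus take $\delta^2=Ca^2w^D\theta^2\Lambda$.

Tile $[0,1]^2$ by squares of side $r$. Let $E$ be the set of $x$ such that $(x_1,x_2)$ is within $w/4$ of the center of a square and $\sum_{j=3}^Dx_j\le w/2$. On $E$ we have $g\ge akw/4=:2t$. Also $|E|\asymp(\theta/k)^2w^{D-2}$, so
$$\delta^2\asymp\Lambda t^2|E| . \tag{7}$$
The stated orders of magnitude follow from these formulas.

*Most squares see a shallow network.* Let $f\in\mathcal G_{\Lambda m}$, and discard its units with no outgoing weight. The *pattern* at $x$ records which units in the first $L-1$ layers have positive input. By induction over the layers, each pattern occupies a convex set on which these layers are affine.

Along any line, the pattern changes $O((\Lambda N)^{J-1})$ times. To see this, take an interval on which the earlier layers have a constant pattern.

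- In a dense network, each unit of the next layer switches at most once. The number of intervals is multiplied by $O(\Lambda N)$ per layer.
- In a sparse network, the next layer switches at most $\Lambda m$ times. A unit in the layer after that, with $y$ incoming weights, switches at most $y+1$ times. These numbers sum to at most $2\Lambda m$. The number of intervals is multiplied by $O(\Lambda N)$ per pair of layers.

Fix $(x_3,\dots,x_d)$, and call a square *good* if its four corners have the same pattern. There are $2(1/r+1)$ grid lines and $r^{-2}$ squares. The fraction of bad squares is therefore
$$O\big(r(\Lambda N)^{J-1}\big)=O(\Lambda^{J-1}/p)=O\big(1/(C_1\Lambda^3)\big).$$
By convexity, the pattern is constant on a good square. There, $e=f-g$ is a sum of $O(\Lambda N)$ ridge functions.

*The peaks are forced.* Suppose $\|e\|_2\le2\Lambda\delta$. By (7), $\|e\|_2^2\lesssim\Lambda^3t^2|E|$. Split $E$ into $E_{\rm good}$ and $E_{\rm bad}$ according to the squares. The Cauchy–Schwarz inequality gives
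$$\Big(\int_{E_{\rm bad}}e\Big)^2\le|E_{\rm bad}|\,\|e\|_2^2\lesssim C_1^{-1}t^2|E|^2 .$$
On each good square, Lemma 1 bounds the area of the small disc times the squared average of $e$ over it by $C\Lambda N(w/r)\int_{\rm square}e^2$. Note that $Nw/r=p^2\theta$. Applying Cauchy–Schwarz over the squares and over $(x_3,\dots,x_d)$ gives
$$\Big(\int_{E_{\rm good}}e\Big)^2\lesssim|E|\,\Lambda p^2\theta\,\|e\|_2^2\lesssim c_1t^2|E|^2 .$$
For $C_1$ large and $c_1$ small, we obtain $|\operatorname{avg}_Ee|\le t$. Hence $\operatorname{avg}_Ef\ge t$. ∎

#### Proof for forests

A tree can remove one peak with a few splits, so we need many more peaks than leaves. We use Erdős's lattice configuration from incidence geometry. Let $K=\lceil\sqrt k\rceil$, and let $\mathcal V$ be the set of coprime pairs in $\{1,\dots,K\}^2$, so that $|\mathcal V|\asymp k$. Set
$$R=\lceil C_1\Lambda K^3\rceil,\qquad\eta=\frac{c_1}{\Lambda^3k^2},\qquad w=\frac\eta{2KR},\qquad h=k\eta w,\qquad a=c_2h^\alpha,$$
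$$G_v(x)=\mathbb I\{\operatorname{dist}(R(v_1x_1+v_2x_2),\mathbb Z)\le\eta\}\prod_{j=3}^D\mathbb I\{|x_j|\le w\}.$$
Define $g=a\sum_vG_v$, $g^\flat=a\max_vG_v$ and $f_0=g^\flat*\varphi_h\in\mathcal H(\alpha,M)$. Each $G_v$ is a sum of at most $2KR+1$ trees of depth at most $d$. Thus $g\in\mathcal G_m(1)$ with $m\asymp K^3R$.

*The approximation error.* For $v\ne v'$, the two linear forms are independent and uniform modulo one. So (6) gives $\|g-g^\flat\|_2^2\lesssim a^2k^2\eta^2w^{D-2}$. The $h$-neighborhood of the discontinuities of each $G_v$ has measure $O(k\eta^2w^{D-2})$, so the same bound holds for $\|f_0-g^\flat\|_2^2$. Take
$$\delta^2=Ca^2k^2\eta^2w^{D-2},\qquad t=a|\mathcal V|/2 .$$
Since $w\approx k^{-4}$ and $h\approx k^{-5}$, the stated orders of magnitude follow.

*The peaks are forced.* Let $f\in\mathcal G_{\Lambda m}$. Fix $(x_3,\dots,x_d)$ with $x_3,\dots,x_D\le w$. Consider the $(R-1)^2$ disjoint open discs of radius $1/(2R)$ centered at the interior points of the lattice $R^{-1}\mathbb Z^2$. On the concentric discs of radius $w$, we have $g=2t$.

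In this plane, each nontrivial split of $f$ cuts its cell along a segment. There are at most $2\Lambda m$ endpoints, which is at most $(R-1)^2/4$ for large $C_1$. Each segment meets at most $2R$ discs. By Markov's inequality, at least half of the discs contain no endpoint and meet only $O(\Lambda m/R)=O(\Lambda K^3)$ segments.

In such a disc, the segments of any one tree are disjoint chords. That tree is then almost everywhere a constant plus one step function per chord. Hence $g-f$ is a sum of $O(\Lambda K^3)$ ridge functions on the disc.

If $\|f\|_\infty<t$, then $g-f>t$ on all the small discs. Lemma 1 yields
$$\|f-g\|_2^2\gtrsim w^{D-2}R^2\,\frac{t^2w/R}{\Lambda K^3}\asymp\frac{a^2\eta\,w^{D-2}}\Lambda\asymp\frac{\Lambda^2\delta^2}{c_1}.$$
For small $c_1$ this gives $\|f-g\|_2>2\Lambda\delta$, which proves (5). ∎

### 6.4. End of the proof

Take $D=d$, or $D=2$ for shallow networks. Then $\kappa=(\alpha J-1)/\gamma$. Put $\Lambda=(\log n)^{b+2}$, and choose $k\approx n^{1/\gamma}$ so that $n\delta^2\asymp m$. Let $f_n$ be the function $f_0$ of Proposition 2.

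For large $C$ we have $\zeta_n\le t/2$ and $\|f_n\|_\infty=o(\zeta_n)$. Since $\gamma>q\ge1$, we have $B\le B_n$ and $t\le n$, and Lemma 3 applies.

If $f\in\mathcal G_{\Lambda m}$ and $\|f-f_n\|_\infty\le\zeta_n$, then $\|f\|_\infty<t$. By (5), $\|f-f_n\|_2>\Lambda\delta$. Lemma 3 proves (a).

Under (P3), the posterior concentrates on $\{f\in\mathcal G_{\Lambda m}:\|f-f_n\|_2\le\Lambda\delta\}$. Here $\delta^2\approx n^{q/\gamma-1}$, and in each family one checks that $q/\gamma<d/(2\alpha+d)$. This proves (b).

For networks, $\operatorname{avg}_Ef\ge t$ on this set. By Lemma 3, its complement contributes $O(n^be^{-m})$ to the posterior expectation of $1+\|f\|_\infty$. Therefore $\operatorname{avg}_E\bar f\ge(1-o_P(1))t$, and (c) follows. ∎

## 7. Remaining Proofs

### 7.1. Proof of Proposition 1

By Lemma 3, it suffices to approximate $f_0$ within $O(K^{-\alpha})$ in $L^2$ by a model of size $O(K^d)$, where $K\asymp n^{1/(2\alpha+d)}$. Use the values of $f_0$ on a grid of $K^d$ cubes. A forest needs $O(1)$ trees of depth $2d$ per cube.

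For networks we use a lookup table, as in [20]. Take $K=K_0^2$, and write the cell index of each coordinate as two digits in base $K_0$. Collect the first digits into an integer $I<K_0^d$ and the second digits into an integer $I'<K_0^d$. One layer of $O(K)$ units, with output weights $O(n^2)$, computes $I$ and $I'$ exactly outside ramps of total measure $O(1/n)$.

A second layer computes the hat functions $H_i(I)=(1-|I-i|)_+$ and $H_j(I')$. If $v_{ij}\in[-M,M]$ are the grid values, a third layer computes
$$\sum_j\Big(\sum_iv_{ij}H_i(I)-M+2MH_j(I')\Big)_+-M .$$
This equals $v_{II'}$ off the ramps and is bounded by $3M$ everywhere. Further layers pass the value on. The width is $O(K^{d/2})$, so the size is $O(K^d)$ in both families. ∎

### 7.2. Proof of Theorem 2

Use Proposition 2 with $D=2$, and choose $k$ as in Section 6.4. Since $\alpha J<1$, the height $t$ grows polynomially. Moreover, $\delta\gg k^{-1}$ for networks and $\delta\gg k^{-2}$ for forests.

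Approximate each profile of $f_*$ by a step function with jumps of order $1/k$ for networks, or $1/k^2$ for forests. For networks, replace the jumps by ramps of width $k^{-2}$. This gives $g_*\in\mathcal G_m(B_n)$ with $\|g_*\|_\infty\lesssim1$ and $\|g_*-f_*\|_2\le\delta$.

Since $\mathcal G_m+\mathcal G_{m'}\subset\mathcal G_{2(m+m')}$, Lemma 3 applies at $f_*+f_n$, with approximant $g_*+g$. Suppose $f\in\mathcal G_{\Lambda m/4}$ and $\|f-f_*-f_n\|_2\le\Lambda\delta/2$. Then (5) applies to $f-g_*$, so $\|f\|_\infty\ge t-O(1)$. This proves (a).

For (b) we use a category argument, as in [8]. Let $\mathcal U_j$ be the set of $f_0\in\mathcal H^\alpha_0$ such that $E_{f_0}\Pi[\|f\|_\infty>n^c\mid X]>1-1/j$ for some $n\ge j$. It is open, because the law of $X$ is continuous in $f_0$ in total variation. It is dense by (a), because polynomials are finite sums of ridge polynomials. Baire's theorem concludes. ∎

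### 7.3. Proofs of Extensions 1 and 2

In regression, consider $\{f\in\mathcal G_{\Lambda m}:\|f-f_n\|_\infty\le\zeta_n\wedge1\}$. On this set the Hellinger and $L^2$ distances to $f_n$ are equivalent, so by (5) both are at least $c\Lambda\delta$. By (4) and [5, Theorem 7.1], there is a test against this set with errors at most $e^{-c'\Lambda^2m}$.

For $Q$ supported on an $L^2$ ball of radius $O(\delta)$, the $Q$-average of the log-likelihood ratio has expected absolute value $O(m)$. By Jensen's and Markov's inequalities, the posterior denominator exceeds $\exp(-5m\log^bn)$ with probability tending to one. The test and (P1) give the claim.

Truncation at $\pm F$ moves draws closer to $f_n$ in $L^2$, so the bound on the denominator persists. A truncated draw within $1$ of $f_n$ equals its untruncated version, so the other bounds persist too.

For Extension 2, Lemma 2 and (4) give $\ell(f)\le-n\|f-f_n\|_2^2/4+C\operatorname{size}(f)\log^2n$ for all candidates, while $\ell(g)\ge-Cm$. Both hold with probability tending to one. Comparing $\hat f$ with $g$ gives $\operatorname{size}(\hat f)\lesssim m$ and $\|\hat f-f_n\|_2\lesssim\delta\log n$. Now apply (5). ∎

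### 7.4. Proof of Theorem 3

We work on the event that $|X_{l\nu}-\beta^0_{l\nu}|\le2\lambda$ for the $O(n)$ indices with $l\le l_n$. Its probability tends to one.

Let $P_S$ set the coefficients in $S$ to zero, and put $\Delta=P_S(T_jg-f_0)$. Relative to $\Pi(dg)$, the unnormalized posterior weight of $(g,j,S)$ is
$$\mathsf w(g,j,S)=n^{-A[(j+1)c(g)+|S|]}\exp\big\{\sqrt n\,W(\Delta)-n\|\Delta\|_2^2/2\big\}\prod_{(l,\nu)\in S}I_{l\nu},$$
where
$$I_{l\nu}=(n+1)^{-1/2}\exp\Big\{\frac n2(X_{l\nu}-\beta_{l\nu}^0)^2-\frac{nX_{l\nu}^2}{2(n+1)}\Big\}\le n^2 .$$
Given $(g,j)$, indices enter $S$ independently, with odds
$$n^{-A}(n+1)^{-1/2}\exp\Big\{\frac n2\big((T_jg)_{l\nu}-X_{l\nu}\big)^2-\frac{nX_{l\nu}^2}{2(n+1)}\Big\}. \tag{8}$$
The coefficients in $S$ have posterior laws $N(nX_{l\nu}/(n+1),1/(n+1))$. With posterior probability tending to one, all of them are within $C\lambda$ of the truth.

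*Part (a).* Choose $\mathcal L\le l_n$ with $2^{\mathcal L(\alpha+d/2)}\asymp1/\lambda$, with a constant large enough that $|\beta^0_{l\nu}|\le\tau_{\mathcal Ll}$ for all $l>\mathcal L$. If $j\le\mathcal L<l\le l_n$, then $|(T_jg)_{l\nu}-X_{l\nu}|\le4\lambda$. The odds (8) are then at most $n^{8-A}$.

Now let $j>\mathcal L$. Split $S$ into $S'$, the indices of level at most $\mathcal L$, and the rest $S''$. Put $\Gamma=P_{S''}(T_jg-T_{\mathcal L}g)$. Clipping to $[-\tau_{\mathcal Ll},\tau_{\mathcal Ll}]$ is a projection onto an interval that contains $\beta^0_{l\nu}$. Hence
$$\|P_S(T_jg-f_0)\|_2^2-\|P_S(T_{\mathcal L}g-f_0)\|_2^2\ge\|\Gamma\|_2^2 .$$

The map $g\mapsto\Gamma$ is $1$-Lipschitz in $L^2$, and there are at most $(Cn)^s$ sets $S''$ of cardinality $s$. Apply Lemma 2 with a union bound over $j$, $c(g)$ and $s$. With probability tending to one,
$$\sqrt n\,W(\Gamma)-n\|\Gamma\|_2^2/2\le C_2(c(g)+|S''|)\log n$$
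for all $g,j,S''$, where $C_2\ge1$ depends only on the basis. Passing first from $j$ to $\mathcal L$ and then from $S$ to $S'$, we obtain
$$\frac{\mathsf w(g,j,S)}{\mathsf w(g,\mathcal L,S')}\le n^{-(A-C_2)c(g)}\,n^{-(A-C_2-8)|S''|}.$$
For $A\ge C_2+10$, summing over $j$ and $S''$ shows that $\Pi^*(j>\mathcal L\mid X)\to0$.

Given $j\le\mathcal L$, formula (8) shows that the following hold with posterior probability tending to one.

- The set $S$ contains no index of level above $\mathcal L$.
- The set $S$ contains every index of level at most $l_n$ with $|(T_jg)_{l\nu}-X_{l\nu}|\ge\sqrt{2A+6}\,\lambda$, since the odds there are at least of order $n^{5/2}$.

The coefficient errors are thus $O(\lambda)$ up to level $\mathcal L$, and at most $2\tau_{\mathcal Ll}$ beyond it. Therefore
$$\|f-f_0\|_\infty\lesssim\lambda\sum_{l\le\mathcal L}2^{ld/2}+\lambda2^{\mathcal Ld/2}\sum_{l>\mathcal L}(l-\mathcal L)^{-2}\lesssim\varepsilon_n .$$

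*Part (b).* Restrict to $S=\emptyset$ and $j=l_n+1$. By (3), the total weight is at least $\exp(-Cm\log^2n)$ with probability tending to one. Apply Lemma 2 to $\Delta$, with the same union bound as above. For large $A$,
$$\mathsf w(g,j,S)\le n^{-2|S|}\exp\{-|S|\log n-n\|\Delta\|_2^2/4\}.$$
The sum $\sum_Sn^{-2|S|}$ is bounded. So the posterior concentrates on the set where $n\|\Delta\|_2^2+|S|\log n\lesssim m\log^2n$. The claim follows from $\|f-f_0\|_2^2\le\|\Delta\|_2^2+C|S|\lambda^2$.

*Part (c).* Since $|\beta^0_{l\nu}|\le\lambda$ for $l>\mathcal L$, we have $\hat l\le\mathcal L$. By (2) and the Hölder bound, for each $j\ge j_0$ some level in $[j,j+C]$ has a coefficient of size at least $c2^{-j(\alpha+d/2)}$. Take $j=\mathcal L-C'$, with $C'\ge C$ large enough that this size exceeds $5\lambda$. Then $\hat l\ge\mathcal L-C'$.

The radius of $\mathcal C_n$ is thus of order $v_n\varepsilon_n$, while
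$$\|\hat f-f_0\|_\infty\lesssim\lambda2^{\hat ld/2}+2^{-\hat l\alpha}\lesssim\varepsilon_n .$$
Coverage follows, and credibility follows from (a). ∎
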